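\documentclass[pra,twocolumn,nofootinbib]{revtex4}
\usepackage{times,amsmath,amsfonts,amssymb}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dn}[1]{\|#1\|_{\diamond}}
\newcommand{\pn}[1]{\|#1\|_{\mathrm{P}}}

\begin{document}

\title{A threshold theorem for linear quantum error correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that fault-tolerant quantum computation does not require the noise to
be completely positive (CP). Concatenated coding, run without intermediate
measurements, has a constant threshold against arbitrary linear perturbations
of the circuit elements. The perturbations need not be positive, Hermitian or
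trace preserving. Below threshold the noisy circuit equals a nonzero multiple
of the ideal channel, up to a relative error that falls doubly exponentially
with the concatenation level, with the same exponent as for stochastic faults.
The result extends to correlated noise, including long-range master equations
with negative rates. In place of positivity the proof uses the absence of zeros
of the generating polynomial of the fault paths. Some restriction on
correlations is unavoidable: weak non-CP noise and weak CP noise with one bit
of memory, each harmless alone, can together flip the output with certainty.
\end{abstract}

\maketitle

\section{Introduction}

Linear maps that are not completely positive (CP) occur in many descriptions of
open quantum systems. They arise from initial system-bath correlations
\cite{Pechukas,Stelmachovic,Jordan}, as the intermediate maps of non-Markovian
evolutions \cite{Rivas}, and as the residue of imperfect error cancellation
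\cite{Temme,Sabater}. Shabani and Lidar \cite{SL} developed a theory of linear
quantum error correction (QEC) for such maps. Their central result is that a
code and CP recovery for $\sum_i|c_i|K_i\rho K_i^\dag$ also correct the
Hermitian map $\sum_ic_iK_i\rho K_i^\dag$. They treated general linear maps as
well, for which a non-CP recovery returns the state up to a scalar factor.
Gonzales, Dilley and Byrd \cite{Gonzales} added conditions for a positive
output, and Cao \emph{et al.} \cite{Cao} showed that the Knill-Laflamme
conditions are sufficient but not necessary for Hermitian maps. These results
concern one noiseless recovery from exactly correctable errors. Reference
\cite{SL} left open what happens to the fault-tolerance threshold, noting that
different fault paths may acquire different scalar factors.

The existing threshold theorems do not settle this. They cover independent
channels \cite{AB}, Hamiltonian coupling to a bath \cite{TB,AGP,AKP,Preskill},
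and, recently, coherent or general channel noise in low-density parity-check
and topological codes \cite{CFG,Han,Tamiya,Zhao}. All of them assume CP,
trace-preserving (CPTP) evolution, as do the noise models used for postselected
fault tolerance \cite{AGPpost,Harley}. Jeon and Cai \cite{Jeon} studied non-CP
inverse channels inside a code, but those are designed to cancel known errors.
To our knowledge no threshold theorem for general non-CP noise has been proved.

Here we prove one. We first describe arbitrary linear noise by complex weights
on fault paths, and call it zero-free if the generating polynomial of the
weights has no zeros in a large polydisc (Section \ref{sec:noise}). We then
show that neither the absolute-value rule of \cite{SL} nor the usual locality
hypothesis carries over to fault tolerance with non-CP noise (Section
\ref{sec:CP}). Our main result is that zero-freeness does: removing one level
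of concatenation preserves it and enlarges the polydisc, which yields a
threshold (Section \ref{sec:LQEC}). In particular, every circuit element may be
replaced by \emph{any} linear map within a constant distance of it. The scalar
factors of the fault paths combine into a single nonzero number, independent of
the input. Section \ref{sec:conc} summarizes the results and their limits.

The proof combines two older ideas. One is the backward motion of decoders
through extended rectangles, with truncation, due to Aliferis, Gottesman and
Preskill \cite{AGP,Gottesman}. The other is the use of linear operations that
preserve zero-free regions, which goes back to work on the Lee-Yang theorem
\cite{LeeYang,Asano,Ruelle,BB}.

\section{Linear noise in quantum circuits}
\label{sec:noise}

In this section we define the noise model and prove two elementary lemmas that
will replace positivity.

\subsection{Fault paths}

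A circuit is a layered network of \emph{locations} joined by qubit
\emph{wires}. Every qubit in use belongs to one location in each layer. A
location is a preparation of $|0\rangle$, a one- or two-qubit gate from a fixed
finite set that includes the identity (a wait), a discard, an input in the
first layer, or an output in the last. Location $i$ performs a channel $U_i$.
For an input or output, $U_i$ is the identity between a wire and the outside.
We write $C$ both for a circuit and for its channel.

For a linear map $\Lambda$, let $\dn{\Lambda}$ be the supremum of
$\|(\Lambda\otimes\id)(\rho)\|_1$ over all operators with $\|\rho\|_1\le1$. A
linear map on $\nu$ qubits has a unique Pauli expansion
$\Lambda(\rho)=\sum_{P,Q}c_{PQ}P\rho Q$, and
\begin{equation}
\pn{\Lambda}\equiv\sum_{P,Q}|c_{PQ}|\le4^{\nu}\dn{\Lambda}.
\label{eq:pauli}
\end{equation}
Indeed, the $16^\nu$ numbers $c_{PQ}$ are the Bell-basis entries of the
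normalized Choi matrix, whose Hilbert-Schmidt norm is at most $\dn{\Lambda}$.
The norm $\pn{\cdot}$ is submultiplicative under composition and tensor
products.

Each location carries a \emph{label} $\alpha$. The label $0$ stands for
$F_0=U_i$. A nonzero label, or \emph{fault}, is a pair $(P,Q)$ of Pauli
operators on the qubits of the location. The corresponding map $F_\alpha$ is
$U_i$ with $\rho\mapsto P\rho Q$ inserted after it (before it, for a discard).
We count $(I,I)$ as a nonzero label. Thus there are at most $256$ faults per
location, and $\dn{F_\alpha}\le1$. Any linear map $N$ between the same spaces
as $U_i$ equals $\Lambda\circ U_i$ (or $U_i\circ\Lambda$, for a discard) for
some $\Lambda$ with $\dn{\Lambda}=\dn{N}$. Hence
\begin{equation}
N=\sum_{\alpha\ne0}c_\alpha F_\alpha,\qquad
\sum_{\alpha\ne0}|c_\alpha|\le16\dn{N}.
\label{eq:expand}
\end{equation}

A \emph{fault path} $f$ assigns a label $f_i$ to every location. Its support is
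the set where $f_i\neq0$, and $|f|$ is the size of the support. Let $C[f]$ be
the circuit with $F_{f_i}$ in place of $U_i$. A \emph{noise model} is any
complex function $\mu$ on fault paths, and the noisy circuit is
\begin{equation}
C_\mu=\sum_f\mu(f)\,C[f].
\end{equation}
Any sequence of linear noise maps inserted between the layers can be written in
this way. The question is then:
\begin{quotation}
For which complex weights $\mu$ does an encoded circuit still perform the
intended computation?
\end{quotation}

\subsection{Zero-free noise}

We need a slightly wider setting. Take any finite set of \emph{sites}, each
with a finite set of labels that includes $0$. Give every nonzero label
$\alpha$ of site $i$ a radius $r_i(\alpha)>0$ and a complex variable
$x_{i,\alpha}$. For an assignment $f$ of labels, put $r(f)=\prod r_i(f_i)$ and
$x^f=\prod x_{i,f_i}$, with both products over the support of $f$.

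\begin{definition}
A function $\mu$ is zero-free with radii $r$ if
\begin{equation}
\mathcal{P}_\mu(x)\equiv\sum_f\mu(f)\,x^f\ne0
\end{equation}
whenever $|x_{i,\alpha}|\le r_i(\alpha)$ for all $i$ and $\alpha\neq 0$. If all
radii equal $\lambda$, we call $\mu$ $\lambda$-zero-free.
\end{definition}

One may think of $1/\lambda$ as the noise strength, for the following reason.

\begin{lemma}
\label{lem:coef}
If $\mu$ is zero-free with radii $r$, then $\mu(0)\ne0$ and
$|\mu(f)|\le|\mu(0)|/r(f)$ for every $f$.
\end{lemma}

\begin{proof}
First, $\mu(0)=\mathcal{P}_\mu(0)\neq0$. Let $f\ne0$ and $\mu(f)\neq0$. Set
$x_{i,f_i}=z\,r_i(f_i)$ on the support of $f$, and set all other variables to
zero. The result is a polynomial in $z$ with leading coefficient $\mu(f)r(f)$
and constant term $\mu(0)$. All of its roots have modulus greater than one, and
so does their product.
\end{proof}

The next lemma says when a group of sites can be replaced by new ones. Its
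hypothesis does not involve the remaining sites, so it can be applied any
number of times without loss.

\begin{lemma}
\label{lem:sub}
Let $\mu(f,e)$ be zero-free with radii $r$, where $f$ labels a set $J$ of sites
and $e$ labels the others. Let $g$ label a new set $J'$ of sites with radii
$r'$. Suppose that a complex kernel $K$ satisfies $K(g,0)=\delta_{g,0}$ and
\begin{equation}
\sum_{f\ne0}\sum_g|K(g,f)|\,\frac{r'(g)}{r(f)}<1.
\label{eq:kernel}
\end{equation}
Then $\mu'(g,e)=\sum_fK(g,f)\mu(f,e)$ is zero-free, with radii $r'$ on $J'$ and
unchanged radii elsewhere.
\end{lemma}

\begin{proof}
Fix variables $y$ on $J'$ and $x$ outside $J$, within their radii. The function
$\tilde\mu(f)=\sum_e\mu(f,e)x^e$ is zero-free on $J$, and
\begin{equation}
\mathcal{P}_{\mu'}(y,x)=\tilde\mu(0)+\sum_{f\ne0}\tilde\mu(f)\sum_gK(g,f)y^g .
\end{equation}
By Lemma \ref{lem:coef} and Eq.~(\ref{eq:kernel}), the second term is smaller
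in modulus than the first.
\end{proof}

Noise with small connected correlations, in space or in time, is zero-free.
This is a form of the Gruber-Kunz condition for polymer gases \cite{GK}. We
include its short proof in Appendix \ref{app:corr}.

\begin{proposition}
\label{prop:GK}
Suppose that $\mu(0)=1$ and $\mu(f)=\sum_\pi\prod_{B\in\pi}c(f|_B)$, where
$\pi$ runs over the partitions of the support of $f$. Let $c_B$ be the sum of
$|c(f)|$ over the paths with support $B$. If
$\sum_{B\ni i}c_B(2\lambda)^{|B|}\le1$ for every $i$, then $\mu$ is
$\lambda$-zero-free.
\end{proposition}

\section{Complete positivity and fault tolerance}
\label{sec:CP}

\subsection{Fault-tolerant gadgets}

Fix integers $t,\ell\ge1$ and a Calderbank-Shor-Steane (CSS) code of distance
at least $2\ell t+1$ that encodes one qubit in $n$. For each syndrome $u$, let
$R_u$ be the product of the minimum-weight bit-flip and phase-flip corrections.
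We identify a block with $\mathbb{C}^2\otimes\mathcal{S}$ through
$|\psi\rangle|u\rangle=R_u|\bar\psi\rangle$. The ideal decoder is
$D_0=\Tr_{\mathcal S}$. For $r\le t$, code states with at most $\ell r$ Pauli
errors span a subspace $\mathcal{H}_r=\mathbb{C}^2\otimes\mathcal{S}_r$.

A scheme consists of an error correction gadget $E$ and a gadget $G_b$ for each
type of location $b$. These are circuits of preparations, gates and discards,
padded with waits to a common depth. The discard gadget discards a block. The
input gadget is an ideal encoder followed by $n$ inputs, and the output gadget
is $n$ outputs followed by $D_0$. We require the following when a gadget
contains $s$ faults of the physical form $(P,P)$.

\begin{itemize}
\item[(E1)] If $s\le t$, then $E$ maps every state to a state supported in
$\mathcal{H}_s$.
\item[(E2)] If $r+s\le t$, then $D_0\circ E=D_0$ on states supported in
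$\mathcal{H}_r$.
\item[(G)] Let $b$ be a gate or preparation, with input supported in
$\bigotimes_i\mathcal{H}_{r_i}$. If $r=\sum_ir_i$ and $r+s\le t$, then each
output block of $G_b$ is supported in $\mathcal{H}_{r+s}$, and
$D_0\circ G_b=U_b\circ D_0$ on such inputs, with $D_0$ acting on every block.
\end{itemize}

For $\ell=1$ these are the standard conditions of Refs.~\cite{AGP,Gottesman}.
The parameter $\ell$ allows for the spread of errors in gadgets that use no
measurements, as in Ref.~\cite{AB}. Appendix \ref{app:gadgets} shows how to
obtain such gadgets for a universal gate set.

Let $\widehat C$ be the circuit obtained from $C$ by replacing each location
$b$ with $G_b$ and inserting $E$ in each wire. Put $C_0=C$ and
$C_k=\widehat{C}_{k-1}$. The ideal encoders and decoders at the boundary are
not locations and are not themselves encoded.\footnote{They only serve to
define the logical channel. A computation that starts from preparations needs
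no encoder. Measuring $\sigma_z$ after $D_0$ is the same as measuring the whole
block and decoding the outcome classically.} An \emph{extended rectangle} is a
gadget $G_b$ together with the copies of $E$ on all of its wires. Let $A$ bound
the number of locations in an extended rectangle. If $C$ has $L$ locations,
then $C_k$ has at most $A^kL$.

\subsection{Why the CP arguments do not extend}

The usual proofs for nonstochastic noise fix a few faults and sum over the
labels everywhere else. This restores the noisy channels, whose norm is one
\cite{AB,AGP,Zhao}. Now consider
\begin{equation}
\Phi_p(\rho)=(1-p)\rho+p\,\sigma_x\rho\sigma_x .
\end{equation}
For $p<0$ this map is Hermitian and trace preserving, with norm $1+2|p|$. The
same step then costs a factor $(1+2|p|)^{V}$, where the number $V$ of locations
grows exponentially in $k$. This overwhelms the gain $|p|^{(t+1)^k}$ from error
correction.

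Passing to absolute values is no remedy, because it is justified only for
exactly correctable noise. The three-qubit repetition code with noiseless
decoding turns $\Phi_p^{\otimes3}$ into $\Phi_{3p^2-2p^3}$. Under concatenation
the error vanishes for $(1-\sqrt3)/2<p<1/2$, while both endpoints lead to
$\Phi_{1/2}$. At $p=-1/2$ the logical bit is flipped with certainty at every
level. Yet the normalized absolute-value map is $\Phi_{1/4}$, which is below
threshold. Signs therefore do affect the value of the threshold.

For CPTP noise it is enough that faults be weak at each location, whatever
memory the bath has \cite{AGP}. This too fails without complete positivity.

\begin{proposition}
\label{prop:nogo}
Let $C$ prepare $|0\rangle$ and output it, and let $0<\eta\le1/4$. For every
sufficiently large $k$, the output of $C_k$ is exactly $|1\rangle\langle1|$
under a combination of
\begin{itemize}
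\item[(a)] a map $\Phi_{-\theta}$, with $0\le\theta\le\eta$, after each
preparation, and
\item[(b)] CPTP faults that occur independently with probability at most
$2\eta$ per location, and act on the qubit there and on one shared classical
bath bit.
\end{itemize}
\end{proposition}

\begin{proof}
The bath bit starts at $1$. Let $\mathcal{R}$ be the channel that measures a
qubit and, on outcome $1$, resets it to $|0\rangle$ and flips the bath bit.
After each preparation apply $\Phi_{-\theta}$ and then
$(1-\eta-\epsilon)\id+\eta\mathcal{R}+\epsilon\Phi_1$, where
$\epsilon=\theta(1-\eta)/(1+2\theta)\le\eta$. The coefficient of
$|1\rangle\langle1|$ becomes $-\theta(1-\eta-\epsilon)+\epsilon(1+\theta)=0$.
The net effect is to leave the qubit in $|0\rangle$ and to apply
$\Phi_{-\theta\eta}$ to the bath bit. After all $V$ preparations, the bath
value $1$ has weight $w=[1+(1+2\theta\eta)^V]/2$.

At each of the $n^k$ outputs, apply with probability $\eta$ a $\sigma_x$
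controlled by the bath bit. For bath value $1$ the decoded bit is then wrong
with some probability $q\ge\eta^{n^k}$, independent of $\theta$. The output is
$(1-wq)|0\rangle\langle0|+wq|1\rangle\langle1|$.

Each wire of $C_j$ gives at least $2n$ wires of $C_{j+1}$. Each copy of $E$
contains a preparation, since (E1) prevents it from being unitary. Hence
$V\ge(2n)^{k-1}$ and $V/n^k\to\infty$. For large $k$ we thus have $wq\geq1$ at
$\theta=\eta$, while $wq\le1$ at $\theta=0$. By continuity $wq=1$ for some
$\theta$.
\end{proof}

For small $\eta$, noise (b) alone is tolerated by the stochastic threshold
theorem \cite{AGP}, and noise (a) alone by Corollary \ref{cor:indep} below. A
threshold theorem for linear noise must therefore restrict correlations more
than the CP theory does. Zero-freeness is such a restriction.

\section{Fault-tolerant linear quantum error correction}
\label{sec:LQEC}

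We now prove the threshold theorem for general linear noise. We then apply it
to concrete models, including the physical case of Hermitian maps.

\subsection{Gadgets with linear faults}

A fault $(P,Q)$ can change the trace by an amount that depends on the syndrome.
We keep track of this with a family of decoders. On operators $Y$ on
$\mathcal S$, define the functionals $\varphi_0(Y)=\Tr\,Y$ and
$\varphi_{(u,v)}(Y)=\langle u|Y|v\rangle$ for $(u,v)\ne(0,0)$. These $4^{n-1}$
functionals have norm one and form a basis. The dual basis is
\begin{equation}
Y_0=|0\rangle\langle0|,\qquad
Y_{(u,v)}=|u\rangle\langle v|-\delta_{uv}|0\rangle\langle0| ,
\end{equation}
so $\|Y_j\|_1\le2$. Put $D_j=\id\otimes\varphi_j$. For several blocks,
$\varphi_{\mathbf j}$, $Y_{\mathbf j}$ and $D_{\mathbf j}$ denote tensor
products. By (E1), a fault-free $E$ outputs the zero syndrome, so
\begin{equation}
D_j\circ E=0\qquad(j\ne0,\ \text{no faults}).
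\label{eq:kill}
\end{equation}

\begin{lemma}
\label{lem:gadget}
Allow arbitrary faults $(P,Q)$.

(i) With $s\le t$ faults, $E$ maps every operator to an operator on
$\mathcal{H}_s$.

(ii) Let $R$ be $G_b$ followed by $E$ on any subset of its outgoing wires, with
at most $s$ faults in total. Let $\sum_ir_i+s\le t$, and let $D_{\mathbf j}$
act on the outgoing wires. Then, for operators on
$\bigotimes_i\mathcal{H}_{r_i}$,
\begin{equation}
D_{\mathbf j}\circ R=U_b\circ(\id\otimes\psi),
\end{equation}
where $\psi$ is a functional of norm at most one on the incoming syndromes. If
there are no faults and $\mathbf j=0$, one can take $\psi=\Tr$.
\end{lemma}

The proof is given in Appendix \ref{app:gadget}.

\subsection{Level reduction}

Define the constants
\begin{equation}
M=256A,\qquad h=256^n,\qquad\lambda_*=2^{14}M^4h^3 .
\label{eq:const}
\end{equation}

\begin{theorem}
\label{th:reduce}
Let $\mu$ be a $\lambda$-zero-free noise model on $\widehat C$, with
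$\lambda\ge\lambda_*$. Then there is a $\lambda'$-zero-free noise model $\mu'$
on $C$ such that
\begin{equation}
\widehat C_\mu=C_{\mu'},\qquad
\lambda'=\lambda_*(\lambda/\lambda_*)^{t+1}.
\end{equation}
\end{theorem}

\begin{proof}
We replace the gadgets by bare locations one at a time, in reverse time order.
Each replacement is an application of Lemma \ref{lem:sub}.

\emph{Intermediate networks.} Suppose that some locations of $C$ have been
processed, and that every successor of a processed location is processed. A
processed location appears unencoded, and an unprocessed one appears as its
gadget. A wire between processed locations is a bare qubit. A wire between
unprocessed locations carries its copy of $E$.

A wire from an unprocessed to a processed location is a \emph{frontier} wire.
It has a site of its own, with labels $(\mathrm{keep},j)$ and
$(\mathrm{cut},j)$, where $(\mathrm{keep},0)$ is the zero label. With label
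$(\mathrm{keep},j)$ the wire carries its copy of $E$ followed by $D_j$. With
label $(\mathrm{cut},j)$ it carries $D_j$ alone, and the labels inside its copy
of $E$ are ignored.

Put $\kappa=\lambda/(8M)$. We assign the radii as follows:
\begin{center}
\begin{tabular}{ll}
faults at processed locations & $\lambda'$\\
faults inside $E$ on a frontier wire & $\kappa$\\
all other faults & $\lambda$\\
$(\mathrm{keep},j)$ with $j\ne0$ & $1$\\
$(\mathrm{cut},j)$ & $8h$
\end{tabular}
\end{center}
We maintain a weight function that is zero-free with these radii, and for which
the weighted sum of networks equals $\widehat C_\mu$. Initially this is $\mu$.
When all locations are processed it is the required $\mu'$.

\emph{One step.} Take an unprocessed location $b$ whose successors are all
processed. Let $J$ consist of the locations in its extended rectangle and the
sites of its outgoing wires. Let $J'$ consist of $b$, the sites of its incoming
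wires, and the locations in the copies of $E$ on those wires.

A labeling $f$ of $J$ defines a linear map $N_f$ from the incoming blocks to
the bare outgoing qubits, with $\dn{N_f}\le1$. (For an input or output, include
the external qubit.) A labeling $g$ of $J'$ defines a map $N'_g$ between the
same spaces. We construct $K$ such that
\begin{equation}
N_f=\sum_gK(g,f)N'_g .
\label{eq:rewrite}
\end{equation}
The new weights of Lemma \ref{lem:sub} then give the same weighted sum of
networks, by linearity.

Let $s_1$ be the number of faults of $f$ in the incoming copies of $E$. Let
$s_2$ be the number in $G_b$ and the outgoing copies of $E$, counting ignored
ones. Call $f$ \emph{good} if $s_1+s_2\le t$, and \emph{bad} otherwise.

If $f$ is bad, write $N_f=\sum_{\mathbf j}\Lambda_{\mathbf j}\circ
D_{\mathbf j}$, where $\Lambda_{\mathbf j}(\rho)=N_f(\rho\otimes Y_{\mathbf
j})$ has norm at most $4$. Expand each $\Lambda_{\mathbf j}$ by
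Eq.~(\ref{eq:expand}). This gives Eq.~(\ref{eq:rewrite}) with labelings $g$
that have a fault at $b$, cut incoming wires, and no other faults. Here
\begin{equation}
r'(g)\le(8h)^2\lambda',\qquad\sum_g|K(g,f)|\le64\cdot16^{n-1}.
\end{equation}

If $f$ is good, apply Lemma \ref{lem:gadget}(i) to the incoming copies of $E$
and Lemma \ref{lem:gadget}(ii) to the rest. Then $N_f$ consists of those copies
of $E$, with their faults, followed by
\begin{equation}
U_b\circ(\id\otimes\psi)=\sum_{\mathbf j}\psi(Y_{\mathbf j})\,
U_b\circ D_{\mathbf j}.
\end{equation}
This gives Eq.~(\ref{eq:rewrite}) with labelings $g$ that have no fault at $b$,
kept incoming wires, and the same $s_1$ faults as $f$. Here
\begin{equation}
r'(g)=\kappa^{s_1},\qquad\sum_g|K(g,f)|\le4\cdot16^{n-1}.
\end{equation}

We make a specific choice when $f$ is good, $s_2=0$, and no outgoing wire is
cut. If some outgoing wire has $j\ne0$, then $N_f=0$ by Eq.~(\ref{eq:kill}),
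and we set $K(\cdot,f)=0$. Otherwise we take $\psi=\Tr$, so that a single $g$
occurs, with coefficient one. In particular $K(g,0)=\delta_{g,0}$.

\emph{The estimate.} The outgoing wire sites have at most $4\cdot16^{n-1}$
joint labels. So, for fixed faults in the extended rectangle, the sum of
$|K(g,f)|$ over these labels and over $g$ is at most $h$. There are at most
$M^s$ ways to place $s$ faults. Put $\xi=M/\kappa=8M^2/\lambda$.
Equation~(\ref{eq:const}) gives
\begin{equation}
\xi\le\frac1{16h},\qquad
\lambda'\xi^{t+1}=\frac{(8M^2)^{t+1}}{\lambda_*^t}\le\frac1{256h^3}.
\end{equation}
We split the sum in Eq.~(\ref{eq:kernel}) into four parts, using
$M\kappa/\lambda=1/8$.

(1) Good $f\neq0$ with $s_2=0$ and no cut wire. Only the terms with $s_1\ge1$
and zero wire labels survive. They contribute at most
$\sum_{s_1\ge1}8^{-s_1}=1/7$.

(2) Good $f$ with $s_2=0$ and a cut wire. Here $r(f)\ge8h\lambda^{s_1}$, so the
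contribution is at most $\frac{h}{8h}\sum_{s_1\ge0}8^{-s_1}=1/7$.

(3) Good $f$ with $s_2\ge1$. Here $r(f)\ge\lambda^{s_1}\kappa^{s_2}$, so the
contribution is at most $\frac87h\sum_{s_2\ge1}\xi^{s_2}\le\frac{16}7h\xi\le1/7$.

(4) Bad $f$. Here $r(f)\ge\kappa^{s_1+s_2}$, so the contribution is at most
$64h^3\lambda'\sum_{s\ge t+1}\xi^s\le128h^3\lambda'\xi^{t+1}\le1/2$.

The total is at most $13/14$. Lemma \ref{lem:sub} therefore applies, which
completes the step.
\end{proof}

The effective noise $\mu'$ is in general correlated, even when $\mu$ is not.
What allows us to iterate is that it is again zero-free.

\subsection{The threshold}

\begin{theorem}
\label{th:main}
Let $C$ have $L$ locations, and let $\mu$ be a $\lambda$-zero-free noise model
on $C_k$ with $\lambda>\lambda_*$. Put
\begin{equation}
\delta=\exp\!\left[L\,(\lambda_*/\lambda)^{(t+1)^k}\right]-1 .
\label{eq:delta}
\end{equation}
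Then there is a complex number $Z\ne0$ such that
\begin{equation}
\dn{Z^{-1}(C_k)_\mu-C}\le\delta .
\label{eq:main}
\end{equation}
If $(C_k)_\mu$ is trace preserving and $\delta<1$, then also
\begin{equation}
\dn{(C_k)_\mu-C}\le\frac{2\delta}{1-\delta}.
\label{eq:TP}
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:reduce} $k$ times. We obtain $(C_k)_\mu=C_{\mu_k}$, where
$\mu_k$ is $\lambda_k$-zero-free and
$\lambda_k=\lambda_*(\lambda/\lambda_*)^{(t+1)^k}$. Take $Z=\mu_k(0)$. By Lemma
\ref{lem:coef}, $Z\neq0$. Since $\dn{C[f]}\le1$, the same lemma gives
\begin{equation}
\dn{Z^{-1}C_{\mu_k}-C}\le\sum_{f\ne0}\lambda_k^{-|f|}
\le\Bigl(1+\frac{256}{\lambda_k}\Bigr)^{L}-1 .
\end{equation}
This is at most $\delta$, because $\lambda_*\ge256$. In the trace-preserving
case, apply Eq.~(\ref{eq:main}) to a state and take the trace to get
$|Z^{-1}-1|\le\delta$. Then $|Z|\le1/(1-\delta)$, and the left side of
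Eq.~(\ref{eq:TP}) is at most $|Z|\delta+|Z-1|\le2\delta|Z|$.
\end{proof}

Accuracy $\varepsilon$ is thus reached with overhead
$A^k=O(\log^\gamma(L/\varepsilon))$, where $\gamma=\log A/\log(t+1)$. This is
the usual bound for stochastic noise \cite{Gottesman}.

The number $Z$ is the fault-tolerant counterpart of the scalar factors in
Ref.~\cite{SL}. It may be exponentially large or small in the circuit size, but
it does not depend on the input. If $\delta<1$, Eq.~(\ref{eq:main}) shows that
every input state gives an output of nonzero trace. After division by this
trace, the output is within $2\delta/(1-\delta)$ of the ideal one in trace
norm.

\subsection{Independent and correlated noise maps}

\begin{corollary}
\label{cor:indep}
Replace each location $i$ of $C_k$ by an arbitrary linear map $N_i$ with
\begin{equation}
\dn{N_i-U_i}\le\eta<\eta_0\equiv\frac1{32\lambda_*}.
\end{equation}
Then Theorem \ref{th:main} holds with $\lambda_*/\lambda=\eta/\eta_0$.
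\end{corollary}

\begin{proof}
Expand $N_i-U_i$ by Eq.~(\ref{eq:expand}). Then
$\mathcal{P}_\mu=\prod_i(1+\sum_\alpha c_{i,\alpha}x_{i,\alpha})$, with
$\sum_\alpha|c_{i,\alpha}|\le16\eta$. No factor vanishes when all
$|x_{i,\alpha}|\le1/(32\eta)$.
\end{proof}

Next suppose that each layer is followed by a noise map on all its qubits,
given by a time-ordered exponential
\begin{equation}
\Phi=\mathcal{T}\exp\int_0^1\sum_X\mathcal{L}_X(\tau)\,d\tau .
\label{eq:gen}
\end{equation}
Here $X$ runs over nonempty sets of locations in the layer, other than
discards, and $\mathcal{L}_X(\tau)$ is any linear map on the qubits leaving
them. Put $\eta_X=\int_0^1\dn{\mathcal{L}_X(\tau)}d\tau$.

\begin{corollary}
\label{cor:gen}
If $\lambda>\lambda_*$ and
\begin{equation}
\sum_{X\ni i}\eta_X\,(64\lambda)^{|X|}\le\frac12
\label{eq:gencond}
\end{equation}
for every location $i$, then Theorem \ref{th:main} holds for the noise
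(\ref{eq:gen}). In particular, for generators with $|X|\le m$ it suffices that
$\max_i\sum_{X\ni i}\eta_X<(64\lambda_*)^{-m}/2$.
\end{corollary}

The proof is given in Appendix \ref{app:corr}. No geometry is assumed, so the
couplings may have any range. Condition (\ref{eq:gencond}) has the form of the
conditions found in Refs.~\cite{AKP,Preskill} for Hamiltonian noise. Those
allow an arbitrary bath. Ours allows arbitrary generators on the system.

\subsection{Hermitian maps and other examples}

For Hermitian, trace-preserving noise, Eq.~(\ref{eq:TP}) applies and no
normalization is needed. Thus the model proposed in Ref.~\cite{SL}, in which
ideal gates alternate with Hermitian noise maps, has a threshold whenever those
maps satisfy the hypothesis of Corollary \ref{cor:indep} or \ref{cor:gen}. This
includes time-local master equations with negative rates.

\subsubsection{Initial correlations}

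Let the qubits of a location share a state $\rho_{SB}$ with a local bath, and
put $\chi=\rho_{SB}-\rho_S\otimes\rho_B$. A joint unitary $W$ takes $\rho_S$ to
$\Phi(\rho_S)$, where \cite{Stelmachovic,Jordan}
\begin{equation}
\Phi(\rho)=\Tr_B\bigl[W(\rho\otimes\rho_B+\chi\,\Tr\rho)W^\dag\bigr].
\end{equation}
This map is Hermitian and trace preserving, but need not be positive. Since
$\Tr_B\chi=0$ and $\|\chi\|_1\le2$, a bound $\|W-I\|\le\epsilon$ gives
$\dn{\Phi-\id}\le6\epsilon$. Corollary \ref{cor:indep} therefore covers
products of such maps for $\epsilon<\eta_0/6$, however strong the correlations
$\chi$ are.

\subsubsection{Error cancellation and postselection}

Ideal probabilistic error cancellation \cite{Temme} replaces a local noise
channel $\Phi$, on average, by $\tilde\Phi^{-1}\circ\Phi$, where $\tilde\Phi$
is an estimate of $\Phi$. By Corollary \ref{cor:indep}, the logical bias is
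doubly exponentially small in $k$ if
$\dn{\tilde\Phi^{-1}\circ\Phi-\id}\le\eta<\eta_0$ everywhere. This is a
condition on the estimate, and $\Phi$ itself may be above threshold. The
sampling cost is not reduced.

The corollary also covers non-trace-preserving maps $\rho\mapsto B\rho B^\dag$
with $B$ close to $I$. So postselecting a weak local measurement at every
location leaves the logical computation intact, even when the selected record
is exponentially unlikely.

\section{Conclusions}
\label{sec:conc}

Linear QEC was previously a theory of one noiseless recovery step. We have
extended it to arbitrarily long computations with noisy recovery. One level of
concatenation turns zero-free noise into weaker zero-free noise (Theorem
\ref{th:reduce}). This gives a threshold with the usual suppression exponent
and overhead (Theorem \ref{th:main}), which applies to all weak independent
linear maps and to weak long-range generators (Corollaries \ref{cor:indep} and
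\ref{cor:gen}). For these models the question raised in Ref.~\cite{SL} has the
following answer. Signs and scalar factors can change the value of the
threshold, but they cannot make it vanish. If the bath has unrestricted memory,
they can (Proposition \ref{prop:nogo}).

Two problems remain open. First, our constant $\lambda_*$ establishes existence
only, and the resulting bound is far below those known for CP noise. It would
be useful to know how large the true gap is. Second, our gadgets do all their
processing inside the noisy circuit. We have not treated gadgets that rely on a
noiseless classical computer, because the scalar factors could then depend on
unencoded control bits. Extending the theorem to them, and to codes of constant
rate, requires further work.

\appendix

\section{Proof of Lemma \ref{lem:gadget}}
\label{app:gadget}

\begin{proof}
Keep all discarded qubits as an environment. Each choice $\mathbf P$ of Pauli
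operators at the faulty locations then makes the gadget an isometry
$V_{\mathbf P}$. With labels $(P_i,Q_i)$ the gadget is
\begin{equation}
\rho\mapsto\Tr_{\mathrm{env}}\,V_{\mathbf P}\rho V_{\mathbf Q}^\dag .
\end{equation}
The conditions (E1), (E2) and (G) apply to the case $\mathbf Q=\mathbf P$.

(i) By (E1), the range of every $V_{\mathbf P}$ lies in
$\mathcal{H}_s\otimes\mathrm{env}$. The claim follows.

(ii) Let $b$ be a gate or preparation, so that $U_b(\rho)=v\rho v^\dag$ for an
isometry $v$. By (G) and (E2), $D_0\circ R=U_b\circ D_0$ on the given inputs
when $\mathbf Q=\mathbf P$. The minimal Stinespring dilation of $U_b\circ D_0$
is $v\otimes I$. By uniqueness of dilations,
\begin{equation}
V_{\mathbf P}=v\otimes W_{\mathbf P}
\label{eq:factor}
\end{equation}
on $\bigotimes_i\mathcal{H}_{r_i}$. Here $W_{\mathbf P}$ is an isometry from
$\bigotimes_i\mathcal{S}_{r_i}$ to the outgoing syndromes and the environment.
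So the claim holds with
\begin{equation}
\psi(Y)=\varphi_{\mathbf j}\bigl(\Tr_{\mathrm{env}}\,
W_{\mathbf P}YW_{\mathbf Q}^\dag\bigr),
\end{equation}
which has norm at most one. The input gadget satisfies (G) with $r=0$, so the
same argument covers it.

For an output or a discard, the faults form a Pauli operator of weight at most
$s$ on the block. Since $r+s\le t$, it acts on $\mathcal{H}_r$ as
$I\otimes W_{\mathbf P}$ with $W_{\mathbf P}$ an isometry. The claim holds with
$\psi(Y)=\Tr\,W_{\mathbf P}YW_{\mathbf Q}^\dag$.

In every case, extend $\psi$ to all syndrome operators by first compressing to
$\bigotimes_i\mathcal{S}_{r_i}$. With no faults and $\mathbf j=0$, $\psi$
agrees with the trace on this subspace, so the trace may be used instead.
\end{proof}

\section{Proofs of Proposition \ref{prop:GK} and Corollary \ref{cor:gen}}
\label{app:corr}

\begin{proof}[Proof of Proposition \ref{prop:GK}]
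Fix $x$ with all $|x_{i,\alpha}|\le\lambda$. Let $w_B$ be the sum of $c(f)x^f$
over the paths with support $B$, so that $|w_B|\le c_B\lambda^{|B|}$. For a set
$\Omega$ of locations, let $\mathcal{P}_\Omega$ be $\mathcal{P}_\mu$ with the
variables outside $\Omega$ set to zero. Then $\mathcal{P}_\emptyset=1$ and, for
$i\in\Omega$,
\begin{equation}
\mathcal{P}_\Omega=\mathcal{P}_{\Omega\setminus i}
+\sum_{B:\ i\in B\subseteq\Omega}w_B\,\mathcal{P}_{\Omega\setminus B}.
\end{equation}
We show by induction on $|\Omega|$ that
$|\mathcal{P}_\Omega|\ge\frac12|\mathcal{P}_{\Omega\setminus i}|>0$. The
induction hypothesis gives
$|\mathcal{P}_{\Omega\setminus B}|\le2^{|B|-1}|\mathcal{P}_{\Omega\setminus i}|$.
The sum is therefore at most $\frac12|\mathcal{P}_{\Omega\setminus i}|$ in
modulus, as required.
\end{proof}

\medskip
\begin{proof}[Proof of Corollary \ref{cor:gen}]
Put $a_X=16^{|X|}\eta_X$. By Eq.~(\ref{eq:pauli}), this bounds
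$\int_0^1\pn{\mathcal{L}_X}d\tau$. For a family $\mathcal{X}$ of distinct sets,
let $\Phi_{\mathcal X}$ be the sum of those terms of the Dyson series of
Eq.~(\ref{eq:gen}) in which exactly the sets in $\mathcal X$ occur. By
submultiplicativity,
\begin{equation}
\pn{\Phi_{\mathcal X}}\le\prod_{X\in\mathcal X}(e^{a_X}-1).
\end{equation}
Call $\mathcal X$ connected if its intersection graph is connected. Maps on
disjoint sets commute, so $\Phi_{\mathcal X}$ is the tensor product of the maps
of the connected components of $\mathcal X$. Let $\Psi_B$ be the sum of
$\Phi_{\mathcal X}$ over connected families with union $B$. Then $\Phi$ is the
sum of $\bigotimes_B\Psi_B$ over all collections of disjoint sets $B$.

Expand each $\Psi_B$ in Pauli pairs, giving every location of $B$ a nonzero
label. This is where we use the convention that $(I,I)$ is a fault. The
resulting noise model, for all layers together, has the form in Proposition
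\ref{prop:GK}, with $c_B=\pn{\Psi_B}$.

Put $b_X=(e^{a_X}-1)(2\lambda)^{|X|}$. Condition (\ref{eq:gencond}) implies
$a_X\le1$. Hence $e^{a_X}-1\le2a_X$ and
\begin{equation}
\sum_{X\ni i}b_X2^{|X|}\le1 .
\end{equation}
Let $S_p$ be the maximum over $i$ of the sum of $\prod_{X\in\mathcal X}b_X$
over connected families of at most $p$ sets that cover $i$. From such a family
remove one set $X\ni i$. The remaining components have disjoint unions and each
meets $X$, so they can be assigned to distinct elements of $X$. Therefore
\begin{equation}
S_{p+1}\le\max_i\sum_{X\ni i}b_X(1+S_p)^{|X|}.
\end{equation}
Since $S_0=0$, we get $S_p\le1$ for all $p$. Finally,
$|B|\le\sum_{X\in\mathcal X}|X|$, so
$\sum_{B\ni i}c_B(2\lambda)^{|B|}\le\sup_pS_p\le1$. Proposition \ref{prop:GK}
now shows that the noise is $\lambda$-zero-free. For $|X|\le m$ and
$\eta=\max_i\sum_{X\ni i}\eta_X$, take $\lambda=(2\eta)^{-1/m}/64$.
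\end{proof}

\section{Gadgets without measurements}
\label{app:gadgets}

That fault tolerance needs no measurements is due to Aharonov and Ben-Or
\cite{AB}. For completeness we give a conversion adapted to our conditions.

We start from the standard gadgets for the gate set
$\{I,H,S,T,\mathrm{CNOT}\}$ on a doubly even, self-dual CSS code of distance at
least five, such as the 23-qubit Golay code \cite{Shor,Gottesman}. They use
measurements and noiseless classical control. They satisfy (E1), (E2) and (G)
with $\ell=1$ and $t=2$, for arbitrary and possibly correlated operations at
the faulty locations. With at most two faults they run for a bounded time. We
convert them into gadgets with $\ell=2$ and $t=1$.

First fix the layout. Prepare all ancillas at the start and discard them at the
end. Replace each measurement by a CNOT onto a fresh ancilla, which is then
measured unconditionally. In each time step, list one after another all gates
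that might be applied in that step, each controlled by a Boolean function of
earlier outcomes. A fault in this layout touches at most two qubits within one
step. It thus amounts to at most two faults of the original gadget.

Next remove the measurements. Instead of measuring an ancilla, copy it with
CNOT gates to three fresh qubits. Then perform two rounds, each of which
computes three new bits, every one as the majority of the previous three. The
last three bits form the register for that outcome. A controlled gate takes the
majority of each register it needs and evaluates its Boolean function.

Each new bit and each controlled gate has a private circuit. This circuit first
copies the bits it reads to its own ancillas, and afterwards touches only those
ancillas and its target. It uses Toffoli gates and controlled gates, which have
exact circuits over our gate set with ancillas \cite{GS}. The shared bits are
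read only as CNOT controls and are eventually discarded, so they can be treated
as classical.

A single fault flips at most one shared bit and spoils at most one private
circuit. If it affects an outcome before the second round, that round is
fault-free and produces three equal bits. The effect is then at worst one wrong
measurement outcome. If it occurs in the second round or later, it changes at
most one bit of a register, which alters no majority. It may also spoil one
controlled gate. A fault on any other waiting qubit is a fault in the fixed
layout.

In all cases one fault amounts to at most two faults of the original gadget.
Conditions (E1), (E2) and (G) follow with $\ell=2$ and $t=1$.

\end{document}
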